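\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem*{note}{Note}
\newtheorem{example}{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\QS}{QSym}
\DeclareMathOperator{\NS}{NSym}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\spab}{sp}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\cgeq}{\succcurlyeq}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\pone}{\boldsymbol{\Psi}}
\newcommand{\ptwo}{\boldsymbol{\Phi}}

\title{Quasisymmetric Power Sums by Random Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In ``Quasisymmetric power sums,'' Ballantine, Daugherty, Hicks, Mason, and Niese showed that two bases of the quasisymmetric functions refine the symmetric power sums. The known proofs use bijections, a product rule, or the orthogonality of the symmetric power sums. This paper gives one short argument for both bases that uses none of these. We multiply out $p_\lambda$ and sort the factors of each term by subscript, breaking ties at random. Size-biased tie-breaking produces the type 1 basis, and uniform tie-breaking produces the type 2 basis. The refinement theorem then says only that probabilities add to one.
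\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The power sum basis $p_\lambda$ of the symmetric functions $\Sym$ has two classical lifts to the noncommutative symmetric functions $\NS$, both due to Gelfand et al.\ \cite{GKLLRT}. Their scaled duals in the quasisymmetric functions $\QS$ are the type 1 and type 2 quasisymmetric power sums $\Psi_\alpha$ and $\Phi_\alpha$. The main result of Ballantine, Daugherty, Hicks, Mason, and Niese \cite[Theorems 3.11 and 3.17]{BDHMN} is that adding up either family over the rearrangements $\alpha$ of a partition $\lambda$ returns $p_\lambda$.

Three kinds of proof are available. The combinatorial proof in \cite{BDHMN} clears denominators and constructs two bijections for type 1 and a third for type 2. Another proof in \cite{BDHMN} first establishes a shuffle product rule and then inducts on the length of $\lambda$; Liu and Tang \cite{LT} have since placed both types in a general theory of bases with such a product. The briefest proof is by duality, as in Aliniaeifard, Wang, and van Willigenburg \cite[Proposition 4.1]{AWvW}. It translates the theorem into an equivalent classical one, the orthogonality of the $p_\lambda$ under the Hall inner product.

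Our aim is to obtain the theorem directly from the product that defines $p_\lambda$. Both ingredients have precedents. The closest is \cite[\S 5]{AWvW}, where the terms of $p_\lambda$ are sorted by means of Stanley's fundamental lemma of $P$-partitions. There ties are broken by a fixed order, and the result is a different basis, found independently by Lazzeroni \cite{Laz}. The other ingredient is the size-biased random order, which is standard in probability (see \cite{PT}), as is the formula \eqref{eq:draw} for its law. Also related is \cite[Lemma 3.7]{BDHMN}, which Liu and Weselcouch \cite[\S 2]{LW} reprove by reading the unscaled type 1 coefficients as probabilities for a uniformly random permutation. What we add is the observation that sorting with \emph{random} ties yields exactly $\Psi_\alpha$ and $\Phi_\alpha$, scalar included, so that no identity is left to verify.

Section~\ref{sec:prelim} recalls the two bases, and Section~\ref{sec:refine} proves the theorem. These two sections are self-contained. Section~\ref{sec:products} obtains the product rules from the same idea, and Section~\ref{sec:compare} compares the argument with the earlier ones.

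\section{Preliminaries}\label{sec:prelim}

Our notation follows \cite{BDHMN}, with two abbreviations taken from \cite{LT}. Bold letters denote elements of $\NS$, and scalars are complex.

\subsection{Compositions}
A \emph{composition} $\alpha\vDash n$ is a sequence $(\alpha_1,\dots,\alpha_k)$ of positive integers with sum $|\alpha|=n$. We write $\ell(\alpha)=k$, and $\widetilde\alpha$ for the partition with the same parts.

\begin{notn}[$\aut(\alpha)$, $z_\alpha$]
If $\alpha$ has $m_i$ parts equal to $i$, let $\aut(\alpha)=\prod_i m_i!$ and $z_\alpha=\aut(\alpha)\,\alpha_1\cdots\alpha_k$.
\end{notn}

\begin{defn}[coarsening, $\beta\cgeq\alpha$]
Cut $\alpha$ into nonempty consecutive pieces $\alpha^{(1)},\dots,\alpha^{(s)}$. Then $\beta=(|\alpha^{(1)}|,\dots,|\alpha^{(s)}|)$ is a \emph{coarsening} of $\alpha$, written $\beta\cgeq\alpha$. The pair $\alpha,\beta$ determines the pieces.
\end{defn}

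\begin{notn}[$\pi(\alpha,\beta)$, $\spab(\alpha,\beta)$]
For $\gamma=(\gamma_1,\dots,\gamma_r)$, let
\[
\pi(\gamma)=\gamma_1(\gamma_1+\gamma_2)\cdots(\gamma_1+\dots+\gamma_r)
\qquad\text{and}\qquad
\spab(\gamma)=r!\,\gamma_1\cdots\gamma_r .
\]
For these or any other function $f$ on compositions, and for $\beta\cgeq\alpha$, let $f(\alpha,\beta)=\prod_i f(\alpha^{(i)})$.
\end{notn}

\subsection{The two quasisymmetric power sum bases}
The ring $\QS$ has the monomial basis
\[
M_\beta=\sum_{b_1<\dots<b_s}x_{b_1}^{\beta_1}\cdots x_{b_s}^{\beta_s},\qquad s=\ell(\beta),
\]
and it contains the power sums $p_\lambda=\prod_j\bigl(x_1^{\lambda_j}+x_2^{\lambda_j}+\cdots\bigr)$. The ring $\NS$ is the free associative algebra on $\h_1,\h_2,\dots$, with $\deg\h_n=n$ and $\h_0=1$. Its two families of power sums are defined in \cite{GKLLRT} by
\begin{equation}\label{eq:ncdef}
n\h_n=\sum_{a=1}^n\h_{n-a}\pone_a
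\qquad\text{and}\qquad
\sum_{n\ge0}\h_nt^n=\exp\Bigl(\sum_{a\ge1}\ptwo_a\frac{t^a}{a}\Bigr).
\end{equation}
We set $\h_\alpha=\h_{\alpha_1}\cdots\h_{\alpha_k}$, and likewise for $\pone_\alpha$ and $\ptwo_\alpha$. The two rings are paired by $\langle M_\alpha,\h_\beta\rangle=\delta_{\alpha,\beta}$.

\begin{defn}[$\Psi_\alpha$, $\Phi_\alpha$]
The \emph{type 1} and \emph{type 2 quasisymmetric power sums} are the bases of $\QS$ given by $\langle\Psi_\alpha,\pone_\beta\rangle=\langle\Phi_\alpha,\ptwo_\beta\rangle=z_\alpha\delta_{\alpha,\beta}$.
\end{defn}

Written out in monomials, the definition reads
\begin{equation}\label{eq:mono}
\Psi_\alpha=\sum_{\beta\cgeq\alpha}\frac{z_\alpha}{\pi(\alpha,\beta)}M_\beta
\qquad\text{and}\qquad
\Phi_\alpha=\sum_{\beta\cgeq\alpha}\frac{z_\alpha}{\spab(\alpha,\beta)}M_\beta .
\end{equation}
These formulas are known \cite{GKLLRT,BDHMN}, and we recall why they hold. Iterating the recurrence in \eqref{eq:ncdef} gives $\h_n=\sum_{\gamma\vDash n}\pone_\gamma/\pi(\gamma)$, and multiplying gives $\h_\beta=\sum_{\alpha\cleq\beta}\pone_\alpha/\pi(\alpha,\beta)$. (In particular, the $\pone_\alpha$ span each degree, and so form a basis.) Since the coefficient of $M_\beta$ in $\Psi_\alpha$ is $\langle\Psi_\alpha,\h_\beta\rangle$, the first formula follows. Expanding the exponential in \eqref{eq:ncdef} gives $\h_n=\sum_{\gamma\vDash n}\ptwo_\gamma/\spab(\gamma)$, and the second formula follows in the same way.

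\section{Both types refine the symmetric power sums}\label{sec:refine}

\begin{thm}[{\cite[Theorems 3.11 and 3.17]{BDHMN}}]\label{thm:refine}
For every partition $\lambda$,
\[
p_\lambda=\sum_{\widetilde\alpha=\lambda}\Psi_\alpha=\sum_{\widetilde\alpha=\lambda}\Phi_\alpha .
\]
\end{thm}

\begin{proof}
Take $k=\ell(\lambda)$ distinct cards, where card $j$ has \emph{value} $\lambda_j$. We view each term of
\[
p_\lambda=\sum_{i_1,\dots,i_k\ge1}x_{i_1}^{\lambda_1}\cdots x_{i_k}^{\lambda_k}
\]
as a \emph{deal}, which puts card $j$ in box $i_j$. Independently in each box, line up the cards at random from right to left, each time drawing one of the remaining cards with probability proportional to its value. A given line-up of a box, with values $\gamma=(\gamma_1,\dots,\gamma_r)$ from left to right, then has probability
\begin{equation}\label{eq:draw}
\frac{\gamma_r}{\gamma_1+\dots+\gamma_r}\cdots\frac{\gamma_2}{\gamma_1+\gamma_2}\cdot\frac{\gamma_1}{\gamma_1}
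=\frac{\gamma_1\cdots\gamma_r}{\pi(\gamma)}.
\end{equation}
For each deal the probabilities of the outcomes add to $1$. Hence $p_\lambda$ is the sum, over all lined-up deals, of the probability times the monomial.

Reading the nonempty boxes in increasing order, we see that a lined-up deal is the same as a choice of
\begin{enumerate}
\item an ordering of all $k$ cards, whose values form a rearrangement $\alpha$ of $\lambda$;
\item a way to cut this ordering into nonempty pieces, that is, a coarsening $\beta\cgeq\alpha$; and
\item boxes $b_1<\dots<b_s$ for the pieces, where $s=\ell(\beta)$.
\end{enumerate}
Its monomial is $x_{b_1}^{\beta_1}\cdots x_{b_s}^{\beta_s}$, and by \eqref{eq:draw} its probability is $\lambda_1\cdots\lambda_k/\pi(\alpha,\beta)$. Each $\alpha$ comes from $\aut(\lambda)$ orderings, so by \eqref{eq:mono},
\[
p_\lambda=\sum_{\widetilde\alpha=\lambda}\aut(\lambda)\sum_{\beta\cgeq\alpha}\frac{\lambda_1\cdots\lambda_k}{\pi(\alpha,\beta)}M_\beta=\sum_{\widetilde\alpha=\lambda}\Psi_\alpha .
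\]

For type 2, draw the cards uniformly. This replaces \eqref{eq:draw} by $1/r!=\gamma_1\cdots\gamma_r/\spab(\gamma)$, and therefore replaces $\pi$ by $\spab$ and $\Psi$ by $\Phi$.
\end{proof}

\begin{example}
Let $\lambda=(3,2,2)$. Two deals give the monomial $x_1^5x_2^2$, and in each of them box $1$ holds the $3$ and one of the $2$'s. In type 1 this box is lined up as $(2,3)$ with probability $\frac35$ and as $(3,2)$ with probability $\frac25$. So the term $2M_{52}$ of $p_{322}$ is divided into $\frac65M_{52}$ for $\Psi_{232}$ and $\frac45M_{52}$ for $\Psi_{322}$. In type 2 it is divided equally between $\Phi_{232}$ and $\Phi_{322}$.
\end{example}

The uniqueness of the scalar $z_\alpha$, stated for type 1 in \cite[Corollary 3.12]{BDHMN}, follows at once by linear independence.

\begin{cor}
If $p_\lambda=\sum_{\widetilde\alpha=\lambda}c_\alpha(\Psi_\alpha/z_\alpha)$ for all $\lambda$, then $c_\alpha=z_\alpha$ for all $\alpha$. The same holds for $\Phi$.
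\end{cor}

\section{Products}\label{sec:products}

Theorem~\ref{thm:refine} did not need the product rules of \cite[\S 5]{BDHMN}, but random sorting gives them too, in place of two further bijections. We produce the same random line-ups by ranking independent random numbers. This is a standard device for size-biased orders (see \cite{PT}), and the last step of the proof is the usual reason that iterated integrals multiply by shuffles \cite{Ree}. For type 1, formula \eqref{eq:event} below is a continuous version of \cite[Theorem 3.9]{BDHMN}.

\begin{notn}[$\alpha\cdot\beta$, $\alpha\shuffle\beta$]
We write $\alpha\cdot\beta$ for concatenation, and $\alpha\shuffle\beta$ for the multiset of interleavings of $\alpha$ and $\beta$ that keep the order within each.
\end{notn}

\begin{thm}[{\cite[\S 5]{BDHMN}}]\label{thm:product}
Let $P$ be either $\Psi$ or $\Phi$. For all compositions $\alpha$ and $\beta$,
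\[
P_\alpha P_\beta=\frac{z_\alpha z_\beta}{z_{\alpha\cdot\beta}}\sum_{\gamma\in\alpha\shuffle\beta}P_\gamma .
\]
\end{thm}

\begin{proof}
Give each card of value $a$ an independent random \emph{key} in $[0,1]$, with density $at^{a-1}$ in type 1 and density $1$ in type 2. The keys are distinct with probability $1$. For cards with values $\gamma_1,\dots,\gamma_r$, the probability that the keys increase is $1/r!$ in type 2. In type 1, integrating over $t_1,t_2,\dots$ in turn shows that it is
\[
\int_{0<t_1<\dots<t_r<1}\ \prod_{j=1}^r\gamma_jt_j^{\gamma_j-1}\,dt_1\cdots dt_r=\frac{\gamma_1\cdots\gamma_r}{\pi(\gamma)} .
\]
These are the probabilities used for Theorem~\ref{thm:refine}.

Given a deal $d$ with monomial $x^d$, sort the cards by box, and within a box by key. For a list $v$ of distinct cards, let $E_v$ be the event that these cards come out in the relative order $v$. If $v$ has values $\alpha$, then summing over choices (2) and (3) in the proof of Theorem~\ref{thm:refine} gives
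\begin{equation}\label{eq:event}
\frac{P_\alpha}{\aut(\alpha)}=\sum_d\mathbb{P}_d(E_v)\,x^d ,
\end{equation}
where $d$ runs over the deals of the cards of $v$.

Now let $v$ and $w$ be disjoint lists with values $\alpha$ and $\beta$. A deal of all their cards is a deal of $v$ together with a deal of $w$. For each such deal, $E_v$ and $E_w$ are independent, and $E_v\cap E_w$ is the disjoint union of the $E_u$ over the interleavings $u$ of $v$ and $w$. Thus \eqref{eq:event} gives
\[
\frac{P_\alpha}{\aut(\alpha)}\cdot\frac{P_\beta}{\aut(\beta)}=\sum_{\gamma\in\alpha\shuffle\beta}\frac{P_\gamma}{\aut(\alpha\cdot\beta)} .
\]
Finally, $\aut(\alpha)\aut(\beta)/\aut(\alpha\cdot\beta)=z_\alpha z_\beta/z_{\alpha\cdot\beta}$.
\end{proof}

\section{Relationships between the proofs}\label{sec:compare}

\subsection{The bijective proof}
For type 1, the proof in \cite{BDHMN} multiplies through by $|\lambda|!/z_\lambda$ and interprets the coefficients as numbers of ``consistent'' permutations of $|\lambda|$ letters. One bijection counts these permutations, and another regroups their cycles. Type 2 requires a separate bijection on ordered set partitions. By keeping the denominators and reading them as probabilities, we need none of these auxiliary sets or maps, and type 2 costs two extra sentences.

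\subsection{The proof by duality}
Let $\chi:\NS\to\Sym$ be the homomorphism with $\chi(\h_n)=h_n$. One checks that $\chi$ is adjoint to the inclusion $\Sym\subset\QS$, where $\Sym$ has the Hall inner product $\langle m_\lambda,h_\mu\rangle=\delta_{\lambda,\mu}$. Newton's identities give $\chi(\pone_n)=\chi(\ptwo_n)=p_n$. As in \cite[Proposition 4.1]{AWvW}, the coefficient of $\Psi_\alpha$ in $p_\lambda$ is therefore
\[
\frac{\langle p_\lambda,\pone_\alpha\rangle}{z_\alpha}=\frac{\langle p_\lambda,p_{\widetilde\alpha}\rangle}{z_\alpha},
\]
and likewise for $\Phi_\alpha$. This shows that Theorem~\ref{thm:refine} is \emph{equivalent} to the relation $\langle p_\lambda,p_\mu\rangle=z_\lambda\delta_{\lambda,\mu}$.

If that relation is quoted, the duality proof takes fewer lines than ours, but the quoted relation then carries the whole content of the theorem. Its usual proof expands the Cauchy product $\prod_{i,j}(1-x_iy_j)^{-1}$ in two ways and applies a criterion for dual bases \cite[\S\S 7.5--7.9]{EC2}. Section~\ref{sec:refine} replaces the map $\chi$, Newton's identities, both Cauchy expansions, and the criterion by one regrouping of the terms of $p_\lambda$. Read in the other direction, the display above makes the orthogonality of the power sums a consequence of our proof.

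\subsection{The proof by the product rule}
The route through Theorem~\ref{thm:product} establishes more than the refinement requires. Sorting uses exactly what is required, as the next statement shows.

\begin{cor}\label{cor:general}
Let $f$ be a complex-valued function on nonempty compositions, and let $P_\alpha=\aut(\alpha)\sum_{\beta\cgeq\alpha}f(\alpha,\beta)M_\beta$. Then $p_\lambda=\sum_{\widetilde\alpha=\lambda}P_\alpha$ for all $\lambda$ if and only if
\begin{equation}\label{eq:one}
\sum_{\sigma\in S_r}f\bigl((\gamma_{\sigma(1)},\dots,\gamma_{\sigma(r)})\bigr)=1
\end{equation}
for every nonempty composition $(\gamma_1,\dots,\gamma_r)$.
\end{cor}

\begin{proof}
If \eqref{eq:one} holds, repeat the proof of Theorem~\ref{thm:refine} with the weight $f(\gamma)$ in place of \eqref{eq:draw}. That proof used only that the weights of the line-ups of each box add to $1$. Conversely, for $\lambda=\widetilde\gamma$ the left side of \eqref{eq:one} is the coefficient of $x_1^{|\lambda|}$ in $\sum_{\widetilde\alpha=\lambda}P_\alpha$, and the coefficient of this monomial in $p_\lambda$ is $1$.
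\end{proof}

\begin{note}
Condition \eqref{eq:one} does not imply the product rule. For instance, use size-biased draws in boxes with two cards and uniform draws in all other boxes. Then \eqref{eq:one} holds, but the coefficient of $x_1^6$ is $\frac23$ in $P_{(1,2)}P_{(3)}$ and $\frac12$ in $P_{(1,2,3)}+P_{(1,3,2)}+P_{(3,1,2)}$.
\end{note}

\section{Future directions}
By Corollary~\ref{cor:general}, every random rule for lining up cards according to their values gives a refinement of the power sums. Alexandersson and Sulzgruber \cite{AS} proved that the generating function of the order-preserving maps from a finite poset to the positive integers expands positively in the $\Psi_\alpha$. One may ask which other rules have this property, and whether the size-biased draw explains it directly.

\end{document}
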